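\documentclass[11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\m}{\mathfrak m}
\newcommand{\jj}{\mathrm j}

\title{The embedding theorem for Cayley--Hamilton algebras\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We decide how much of Procesi's embedding theorem survives in characteristic $p$. For every $p$ and every $n\geq 2$ there is an $n$--Cayley--Hamilton algebra which is not a subring of any matrix ring, of any size, over a commutative ring. We determine the numbers of generators and the residual types for which an embedding always exists, and we prove the strong embedding theorem for graded algebras in degrees less than $p-n$.
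\end{abstract}
\maketitle
\tableofcontents

\section{Foreword}
An algebra of $n\times n$ matrices satisfies the Cayley--Hamilton identity of degree $n$. Over $\mathbb Q$, Procesi \cite{P87} proved a strong converse: the universal $n$--dimensional representation of an $n$--Cayley--Hamilton algebra is injective, and its image is the ring of $PGL(n)$ invariants. This is the main theorem in his account \cite{P20} of these algebras. He leaves open there whether it holds in positive characteristic, and expects that it does not.

Some cases have been understood. Bella\"iche and Chenevier \cite{BC,Ch} obtain an embedding, in any characteristic, over a henselian local base when the residual algebra is split and multiplicity free. In the other direction, Luo \cite{Lu} found by machine computation a determinant on a group of order $32$ which comes from no representation. Her example has $p=n=2$, so it does not bear on $p>n$, the case in which traces and pseudocharacters are used.

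We answer the question for all $p$ and $n$. Let $k$ be a field of characteristic $p>0$.
\begin{enumerate}
\item For every $n\geq2$ there is an $n$--Cayley--Hamilton $k$--algebra which is not a subring of $M_N(B')$ for any $N$ and any commutative ring $B'$ (Corollary \ref{never}). So the theorem cannot be repaired by enlarging the matrices, by forgetting the trace, or by taking $p$ large compared with $n$.
\item All $n$--Cayley--Hamilton $k$--algebras on $\ell$ generators embed in $n\times n$ matrices, compatibly with the norm, exactly when $n=1$, or $\ell=1$ and $n\leq p$, or $\ell=n=2$ (Theorem \ref{range}).
\item Multiplicity freeness is necessary in the theorem of Bella\"iche and Chenevier, for every residual algebra (Theorem \ref{types}).
\item For graded algebras the strong embedding theorem does hold in all degrees less than $p-n$ (Theorem \ref{low}). For $n=2$ and $p$ odd it can fail in degree $3p$.
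\end{enumerate}
We also give, whenever $p>n\geq 2$, an explicit pseudocharacter of degree $n$ of a finite group which is not a character over any extension ring (Corollary \ref{pseudo}).

The counterexamples start from an idea in commutative algebra. Hochster, Jeffries, Pandey and Singh \cite[\S3]{HJPS} use the vanishing theorem of Peskine and Szpiro to show that the Pl\"ucker ring is not pure in the polynomial ring in characteristic $p$. The new step here is that this vanishing persists, with a controlled loss, on the scheme of representations of \emph{any} size (Proposition \ref{vanish}).

There are three parts. The first fixes definitions and collects the results we quote. The second contains the embedding theorems. The third contains the counterexamples and the two classifications, and ends with the questions we leave open.

\part{Background}
\section{Cayley--Hamilton algebras}
\subsection{Norms}
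We use the characteristic free definition of \cite{Ch,PN}. Let $R$ be an algebra over a commutative ring $B$. A \emph{norm of degree $n$} is a multiplicative $B$--polynomial law $D:R\to B$, homogeneous of degree $n$. Equivalently, it is a $B$--algebra homomorphism $\Gamma^n_B(R)\to B$ from the $n$--th divided power. We write
$$\chi_r(t)=D(t-r)=\sum_{i=0}^n(-1)^i\sigma_i(r)t^{n-i},\qquad \tr=\sigma_1 .$$

\begin{definition}
The triple $(R,B,D)$ is an \emph{$n$--CH algebra} if $B\to R$ is injective and $\chi_r(r)=0$ for every $r\in R\otimes_BB'$ and every commutative $B$--algebra $B'$. We call $B$ the \emph{base}.
\end{definition}

When $n!$ is invertible, Newton's formulas express $D$ through $\tr$. Then $(R,\tr)$ is an $n$--CH algebra also in the sense of \cite{P20}.

Amitsur's formula \cite[Lemma 1.12]{Ch} says that the coefficients of $D(\sum t_jr_j)$ are integer polynomials in the $\sigma_i$ of words in the $r_j$. It gives us a supply of examples.

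\begin{lemma}\label{build}\strut
\begin{enumerate}
\item Let $(R',B',D')$ be an $n$--CH algebra, for instance $M_n(B')$, and let $C\subset B'$ be a subring. Let $\Lambda\subset R'$ be the $C$--algebra generated by a set $X$. If $\sigma_i(w)\in C$ for all $i$ and all words $w$ in $X$, then $\Lambda$ is an $n$--CH algebra with base $C$.
\item If $\Lambda$ is an $n$--CH algebra with base $C$ and $J\subset C$ is an ideal, then $\Lambda/J\Lambda$ is an $n$--CH algebra with base $C/(C\cap J\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) By Amitsur's formula, the homomorphism $\Gamma^n_C(\Lambda)\to B'$ induced by $D'$ takes values in $C$. The Cayley--Hamilton condition means that the coefficients of $\chi_r(r)$ vanish for $r=\sum t_jr_j$ with indeterminates $t_j$. This can be checked in $R'$.

2) Change the base along $C\to C/(C\cap J\Lambda)$.
\end{proof}

\subsection{The universal map}
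A \emph{compatible representation} of $(R,B,D)$ is a $B$--algebra homomorphism $\rho:R\to M_n(B')$, where $B'$ is a commutative $B$--algebra and $\det\circ\rho=D$. There is a universal one,
$$\jj_R:R\to M_n(T_n(R)).$$
Its image is fixed by the group scheme $G=GL(n)$, which acts through $PGL(n)$. We say that $R$ \emph{embeds} if $\jj_R$ is injective, that is, if some compatible representation is injective. The strong embedding theorem \cite{P87} states that, if $B\supset\mathbb Q$, then $\jj_R$ is an isomorphism onto $M_n(T_n(R))^G$.

We need the two fundamental theorems of matrix invariants, due in all characteristics to Donkin \cite{Do} and Zubkov \cite{Zu}. For the form below see \cite{DP,PN,Va}.

\begin{theorem}\label{FT}
Let $B$ be a commutative algebra over a field. Let $A$ be the polynomial ring over $B$ in the entries of generic $n\times n$ matrices $\xi_x$, $x\in X$, and put $S=M_n(A)^G$.
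\begin{enumerate}
\item $S$ is generated over $B$ by the $\xi_x$ and the $\sigma_i$ of words in them.
\item If $R$ is an $n$--CH algebra with base $B$, then every map $X\to R$ extends to a $B$--algebra homomorphism $S\to R$ compatible with the norms.
\end{enumerate}
\end{theorem}

\section{Local cohomology}
\subsection{Standard facts}\label{facts}
We refer to \cite{ILL} for the following. Let $\mathfrak a$ be an ideal of a noetherian ring $C$. The modules $H^i_{\mathfrak a}(M)$ are computed by the \v Cech complex on any elements which generate $\mathfrak a$ up to radical. If $M$ is a module over a commutative $C$--algebra, they commute with localization over that algebra.

If $f_1,\dots,f_d$ generate $\mathfrak a$ up to radical, then $H^d_{\mathfrak a}$ is right exact and
\begin{equation}\label{lim}
H^d_{\mathfrak a}(M)=\varinjlim_q M/(f_1^q,\dots,f_d^q)M,
\end{equation}
where the transition maps are multiplication by $f_1\cdots f_d$.

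If $H^i_{\mathfrak a}(C)=0$ for all $i\geq c$, then $H^i_{\mathfrak a}(M)=0$ for all $i\geq c$ and all $C$--modules $M$.

Finally, let $C$ be a finitely generated graded domain of dimension $d$ over the field $C_0$, and let $M$ be a faithful finite graded module. Then $H^d_{C_+}(M)\neq0$, by Grothendieck's nonvanishing theorem.

\subsection{The theorem of Peskine and Szpiro}
\begin{theorem}[{\cite[Proposition III.4.1]{PS}}]\label{PSz}
Let $A$ be a polynomial ring in finitely many variables over a field of positive characteristic. If $\mathfrak a$ is a homogeneous ideal and $A/\mathfrak a$ is Cohen--Macaulay, then $H^i_{\mathfrak a}(A)=0$ for $i\neq\operatorname{ht}\mathfrak a$.
\end{theorem}
We apply it to the ideal of $2\times2$ minors of a generic $2\times\ell$ matrix. This ideal has height $\ell-1$ and a Cohen--Macaulay quotient \cite{EN}.

\part{Embedding theorems}
\section{The strong embedding theorem in low degrees}
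\subsection{Small weights}
Let $k$ be a field of characteristic $p>n$. Call a rational $G$--module over $k$ \emph{small} if all coordinates of all its weights lie in $[n-p,\,p-n]$. Subquotients of small modules are small.

\begin{lemma}\label{small}
If $M$ is small, then $H^1(G,M)=0$.
\end{lemma}
\begin{proof}
By direct limits and composition series we may take $M$ simple, of highest weight $\mu$. Put $\delta=(n-1,\dots,1,0)$. If $H^1(G,M)\neq 0$, the linkage principle \cite[II.6.17]{Ja} says that $\mu+\delta$ is congruent modulo $p$ to a permutation of $\delta$.

The entries of $\mu+\delta$ decrease strictly and lie in $[n-p,\,p-1]$. The only integers of this interval which are congruent to one of $0,\dots,n-1$ are these numbers themselves. Hence $\mu=0$. But $H^1(G,k)=0$.
\end{proof}

\subsection{Graded algebras}
We call an $n$--CH algebra over $k$ \emph{graded} if $R=\oplus_{e\geq0}R_e$, the base $B$ is a graded subalgebra with $B_0=R_0$, and $\sigma_i(R_e)\subset B_{ie}$. The ring $B_0$ can be any commutative $k$--algebra, and no finiteness is assumed.

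The next proof is Procesi's argument \cite{P87}, with Lemma \ref{small} in place of linear reductivity.

\begin{theorem}\label{low}
Let $R$ be a graded $n$--CH algebra over a field of characteristic $p$. For every $e<p-n$ the map
$$\jj_R:R_e\longrightarrow M_n(T_n(R))_e^G$$
is bijective. In particular, $R$ embeds if $R_e=0$ for all $e\geq p-n$.
\end{theorem}
\begin{proof}
Choose a set $X$ of homogeneous generators of $R$ over $B$, of positive degrees. Take $A$ and $S$ as in Theorem \ref{FT}, and give the entries of $\xi_x$ the degree of $x$. We obtain a graded surjection $\pi:S\to R$. Its kernel $I$ is closed under trace, and $I_0=0$.

Let $J\subset A$ be the ideal generated by the entries of the elements of $I$. Then $T_n(R)=A/J$. Indeed, $c-\pi(c)\in I$ for every $c\in A^G$, so the representation $R\to M_n(A/J)$ is compatible. Conversely, a compatible representation $\rho$ defines a homomorphism $A\to B'$ with $\xi_x\mapsto\rho(x)$. By Theorem \ref{FT} 1), the induced map $S\to M_n(B')$ is $\rho\pi$, so it kills $I$.

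We have $M_n(J)=M_n(A)\,I\,M_n(A)$. This gives an equivariant surjection
$$\Phi:\bigoplus_r A_{e-\deg r}\otimes_k M_n(k)\otimes_k M_n(k)\longrightarrow M_n(J)_e,\qquad a\otimes u\otimes v\mapsto a\,u\,r\,v,$$
where $r$ runs over the nonzero homogeneous elements of $I$.

Since $\deg r\geq1$, every weight of the source is a sum of at most $e+1$ roots. The same is true of $M_n(A)_e$. As $e+1\leq p-n$, these modules are small. By Lemma \ref{small}, $\Phi$ is surjective on invariants and
$$M_n(T_n(R))^G_e=S_e/M_n(J)^G_e .$$

It remains to show that $\Phi$ maps invariants into $I$. Let $y$ be a new generic matrix. The rule $a\otimes u\otimes v\mapsto a\,u\,y\,v$ identifies the invariants of $A\otimes M_n(k)\otimes M_n(k)$ with the equivariant maps which are linear in $y$. By Theorem \ref{FT} 1), these are spanned by the elements $sys'$ and $\tr(sy)s'$ with $s,s'\in S$. On the summand indexed by $r$, the map $\Phi$ is the substitution $y=r$. Both $srs'$ and $\tr(sr)s'$ lie in $I$.
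\end{proof}

\section{Algebras with few generators}
In this section the base $B$ is an arbitrary commutative ring, and $R$ need not be graded.

\subsection{One generator}
\begin{proposition}\label{one}
If $R$ is generated over $B$ by one element $x$ and $(n-1)!$ is invertible in $B$, then $R$ embeds.
\end{proposition}
\begin{proof}
Put $\chi=\chi_x$ and $S=B[t]/(\chi)$, and write $R=S/I$. Since $\Gamma^n_B(B[t])$ is the ring of symmetric polynomials, a norm on $B[t]$ is determined by the characteristic polynomial of $t$. So $D$ pulls back to the usual norm of $S$ over $B$. In particular $\Tr_{S/B}(I)=0$.

Let $P=B[t_1,\dots,t_n]$ be the universal splitting algebra of $\chi$, and identify $S$ with $B[t_1]$. For $i\geq2$ we have $S[t_i]\simeq S[t]/(\chi/(t-t_1))$. The ring $P$ is free over $S[t_i]$, and it is free of rank $(n-1)!$ over $S$. Thus $\tau=\Tr_{P/S}/(n-1)!$ is an $S$--linear retraction of $P$ onto $S$.

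Let $\mathfrak a\subset P$ be the ideal generated by all $f(t_i)$ with $f\in I$. We claim that $\tau(\mathfrak a)\subset I$. Multiples of $f(t_1)$ are mapped into $I$ by $S$--linearity. For $i\geq 2$ and $h\in P$, write $\Tr_{P/S[t_i]}(h)=\sum_j s_jt_i^j$ with $s_j\in S$. Then
$$\Tr_{P/S}(f(t_i)h)=\sum_js_j\bigl(\Tr_{S/B}(ft^j)-f(t_1)t_1^j\bigr)=-\sum_js_jf(t_1)t_1^j\in I .$$

Hence $\mathfrak a\cap S=I$. So $x\mapsto\operatorname{diag}(t_1,\dots,t_n)$ defines an injective compatible representation of $R$ over $P/\mathfrak a$.
\end{proof}

\subsection{Two generators in degree two}
\begin{proposition}\label{two}
Every $2$--CH algebra generated over its base by two elements $x,y$ embeds.
\end{proposition}
\begin{proof}
Put $P=B[s,t]/(\chi_x(s),\chi_y(t))$, a free $B$--module with basis $1,s,t,st$. Set $s'=\tr x-s$ and $t'=\tr y-t$. Consider
$$E=P[b,c]/(bc+st+s't'-\tr(xy)),\quad X=\begin{pmatrix}s&b\\0&s'\end{pmatrix},\quad Y=\begin{pmatrix}t&0\\c&t'\end{pmatrix}.$$
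Grade $E$ by $\deg P=0$, $\deg b=1$, $\deg c=-1$. Then $E_0=P$, $E_1=Pb$ and $E_{-1}=Pc$. The matrices $X,Y$ have the traces and norms of $x,y$, and $\tr(XY)=\tr(xy)$.

By the Cayley--Hamilton identity and its polarization, $H=B+BX+BY+BXY$ is an algebra. Its multiplication table, trace and norm are given by universal formulas in these five scalars, and the same formulas hold in $R$.

The map $\varphi:H\to P$, $r\mapsto r_{11}$, sends $1,X,Y,XY$ to $1,s,t,\tr(xy)-s't'$. These form a basis of $P$. Hence $H$ is free on $1,X,Y,XY$, and $\varphi$ is bijective. We therefore have a surjection $H\to R$ which preserves norms. Its kernel $I$ satisfies $\tr(I)=0$.

For $r\in I$ we have
$$r_{11}s=(rX)_{11},\qquad t\,r_{11}=(Yr)_{11},$$
so $\varphi(I)$ is an ideal of $P$. This ideal also contains
$$r_{22}=-r_{11},\qquad b\,r_{21}=(Xr-rX)_{11},\qquad c\,r_{12}=(rY-Yr)_{11}.$$

Let $\mathfrak a\subset E$ be the ideal generated by the entries of the elements of $I$. The entries $r_{11},r_{22},r_{12},r_{21}$ are homogeneous of degrees $0,0,1,-1$, so the formulas above give $\mathfrak a\cap P=\varphi(I)$. Since $\varphi$ is injective, $H\cap M_2(\mathfrak a)=I$. Thus $R$ embeds in $M_2(E/\mathfrak a)$.
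\end{proof}

\part{Counterexamples and classification}
\section{Matrices of square zero}
\subsection{The algebra $\Lambda$}\label{Lam}
Fix $\ell\geq3$. In this part $A=\Fp[a_1,b_1,\dots,a_\ell,b_\ell]$. Put
$$v_i=\begin{pmatrix}a_i\\b_i\end{pmatrix},\qquad v_i^*=(-b_i,\ a_i),\qquad [ij]=v_i^*v_j=a_ib_j-a_jb_i,\qquad x_i=v_iv_i^* .$$
A nonempty word in the $x_i$ has determinant $0$, and
$$\tr(x_{i_1}\cdots x_{i_h})=[i_1i_2][i_2i_3]\cdots[i_hi_1].$$
In particular $\tr x_i=0$ and $\tr(x_ix_j)=-[ij]^2$.

Let $C\subset A$ be the ring generated by these traces. Let $\Lambda\subset M_2(A)$ be the $C$--algebra generated by the $x_i$. By Lemma \ref{build}, $\Lambda$ is a $2$--CH algebra with base $C$. We grade it by $\deg x_i=1$ and put $\m=C_+$.

For any word $w$ we have $x_iwx_i=\tr(x_iw)x_i$. So $C$ is generated by the traces of words without repeated letters, and these words span $\Lambda$ over $C$. Thus $C$ is a finitely generated domain and $\Lambda$ is a faithful finite $C$--module.

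The ring $\Fp[\,[ij]\,]$ is the Pl\"ucker ring of the Grassmannian $Gr(2,\ell)$, and it is integral over $C$. Hence
$$d:=\dim C=2\ell-3 .$$
The square of each generator of $C$ is, up to sign, a product of elements $\tr(x_ix_j)$. So these elements generate $\m$ up to radical.

Let $Q\subset A$ be the ring generated by the entries of the $x_i$. It consists of the polynomials which are even in each $v_i$, so it is a direct summand of $A$ as a $Q$--module. The ring $\Fp[a^2,ab,b^2]$ is the coordinate ring of the scheme of $2\times2$ matrices with trace and determinant $0$. Therefore $Q$ is the coordinate ring of the scheme of $\ell$--tuples of such matrices.

\begin{lemma}\label{rank2}
Let $E$ be a commutative $C$--algebra and $U$ a projective $E$--module of rank $2$. Suppose that $U$ has endomorphisms $X_1,\dots,X_\ell$ of trace and determinant $0$, and that $\tr(X_iX_j)$ is the image of $\tr(x_ix_j)$ in $E$. Then $H^i_\m(M)=0$ for all $E$--modules $M$ and all $i\geq\ell$.
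\end{lemma}
\begin{proof}
Let $\mathfrak b\subset Q$ be generated by the $[ij]^2$. By Theorem \ref{PSz}, $H^i_{\mathfrak b}(A)=0$ for $i\geq\ell$. The same then holds for the summand $Q$, and so for all $Q$--modules.

After localizing $E$ we may assume that $U$ is free. The matrices $X_i$ then define a homomorphism $Q\to E$. The ideals $\mathfrak bE$ and $\m E$ have the same radical.
\end{proof}

\subsection{An explicit example}
Take $\ell=3$ and $p$ odd. Put $\Delta_1=[23]$, $\Delta_2=[31]$, $\Delta_3=[12]$; these are algebraically independent. Set
$$f_i=-\Delta_i^2,\qquad g=\tr(x_1x_2x_3)=\Delta_1\Delta_2\Delta_3,\qquad q=(p+1)/2,$$
and let $J=(f_1^q,f_2^q,f_3^q)\subset C$. The computation below is a two--dimensional instance of Glynn's formula for $\det^{p-1}$ \cite{Gl}.

\begin{proposition}\label{explicit}
The element $g^p$ lies in $JQ$ but not in $J\Lambda$. Hence $\Lambda/J\Lambda$ is a finite graded $2$--CH algebra with base $C/J$, and its universal map is not injective in degree $3p$.
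\end{proposition}
\begin{proof}
Put $\alpha=\Delta_1v_1$ and $\beta=\Delta_2v_2$. Then $\alpha_1\beta_2-\alpha_2\beta_1=g$, and $\alpha+\beta=-\Delta_3v_3$ by Cramer's rule. Consider
$$(\alpha_1+\beta_1)^{p-1}(\alpha_2+\beta_2)^{p-1},$$
which is divisible by $\Delta_3^{2p-2}$. Since $\binom{p-1}i\equiv(-1)^i$ modulo $p$, its terms of degree $p-1$ in $\alpha$ add up to
$$\sum_{i=0}^{p-1}(\alpha_1\beta_2)^i(\alpha_2\beta_1)^{p-1-i}=(\alpha_1\beta_2-\alpha_2\beta_1)^{p-1}=g^{p-1}.$$
Every other term has degree at least $p$ in $\alpha$ or in $\beta$. So $g^{p-1}\in(\Delta_1^p,\Delta_2^p,\Delta_3^p)A$. Multiplying by $g$ gives $g^p\in JA\cap Q=JQ$.

On the other hand, $\frac12\tr$ is a $C$--linear retraction of $\Lambda$ onto $C$, so $C\cap J\Lambda=J$. The monomial $(\Delta_1\Delta_2\Delta_3)^p$ is not in the ideal $(\Delta_1^{p+1},\Delta_2^{p+1},\Delta_3^{p+1})$ of $\Fp[\Delta_1,\Delta_2,\Delta_3]\supset C$. Thus $g^p\notin J$.

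A compatible representation of $\Lambda/J\Lambda$ over $B'$ defines a homomorphism $Q\to B'$ which kills $J$. So it kills $g^p$.
\end{proof}

We use pseudocharacters in the sense of Taylor \cite{Ta}. Over $\mathbb Q$--algebras, each of them is a character over some extension ring \cite{P20}.

\begin{corollary}\label{pseudo}
Let $p>n\geq2$. There are a finite group $\Gamma$, a finite local $\Fp$--algebra $B$ and a pseudocharacter $t:\Gamma\to B$ of degree $n$ which is not the trace of any representation $\Gamma\to GL_n(B')$ with $B'\supset B$ commutative.
\end{corollary}
\begin{proof}
Take $B=C/J$. Let $\Gamma_0$ be the group of units of $\Lambda/J\Lambda$ generated by the $1+x_i$. On $\Gamma=\Gamma_0\times\{\pm1\}$ define
$$t(\gamma,\epsilon)=\tr\gamma+(n-2)\epsilon .$$
This is a pseudocharacter of degree $n$, since it is the reduction of the trace of block diagonal $n\times n$ matrices over $A$.

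Suppose that $t=\tr\rho$. The idempotent $e=(1+\rho(1,-1))/2$ commutes with $\rho(\Gamma)$, and $\tr(e\rho(\gamma,1))=\tr\gamma$. In particular $\tr e=2$. As $n<p$, the image of $e$ has rank $2$ at every prime of $B'$.

On this image put $X_i=\rho(1+x_i,1)-1$. By linearity, words in the $X_i$ have the same traces as the corresponding words in the $x_i$. So $\tr X_i=\tr X_i^2=0$, and hence $\det X_i=0$. In every localization of $B'$ the $X_i$ thus define a homomorphism from $Q$ which kills $J$. By Proposition \ref{explicit}, $g^p=0$ in $B'$. This contradicts $B\subset B'$.
\end{proof}

\section{Representations of arbitrary size}
\subsection{A vanishing theorem}
We return to an arbitrary prime $p$. For $r\geq1$ let $\jj_r:\Lambda\to M_r(T_r)$ be the universal unital \emph{ring} homomorphism from $\Lambda$ to $r\times r$ matrices over a commutative ring. The ring $T_r$ is finitely generated over $\Fp$, because $\Lambda$ is.

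No condition is put on traces, and $C$ need not act by scalars. We regard $M_r(T_r)$ as a $C$--module by left multiplication.

\begin{proposition}\label{vanish}
If $\ell\geq2r-1$, then $H^d_\m(M_r(T_r))=0$.
\end{proposition}
\begin{proof}
Write $T=T_r$, and let $T'\subset M_r(T)$ be the $T$--algebra generated by $\jj_r(C)$. It is commutative and finite over $T$, and $M_r(T)$ is a finite $T'$--module. We prove that $H^d_\m$ vanishes on all finite $T'$--modules.

\smallskip
\emph{Step 1, reduction to a domain.} Suppose not. Every finite module has a filtration with factors of the form $T'/\mathfrak p$, $\mathfrak p$ prime. So we can choose a prime $\mathfrak p$ which is maximal subject to $H^d_\m(T'/\mathfrak p)\neq0$. Put $O=T'/\mathfrak p$, let $K$ be its field of fractions, and let $\gamma:C\to O$ be the natural map.

It is enough to find a nonzero finite torsion free $O$--module $M$ with $H^d_\m(M)=0$. Indeed, such an $M$ maps onto a nonzero ideal $\mathfrak c$ of $O$. Then $H^d_\m(\mathfrak c)=0$ by right exactness, and $H^d_\m(O/\mathfrak c)=0$ by the choice of $\mathfrak p$. This gives $H^d_\m(O)=0$, a contradiction.

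Since $H^d_\m(O)\neq0$ and $d>0$, we have $\gamma(\m)\neq0$. Hence $\gamma(\theta)\neq0$ for some $\theta=\tr(x_ix_j)$.

\smallskip
\emph{Step 2, a subrepresentation of dimension two.} The map $T\to K$ makes $K^r$ a $\Lambda$--module. The finite $T'$--module $T^r$ is faithful, so $K^r=T^r\otimes_TK$ has full support over the finite dimensional algebra $T'\otimes_TK$. Therefore some nonzero vector is killed by the kernel of $T'\otimes_TK\to K$. It follows that
$$W=\{w\in K^r\mid cw=\gamma(c)w\ \text{ for all }c\in C\}$$
is nonzero. It is a module over $\Lambda\otimes_CK$.

We have $x_i^2=x_j^2=0$ and $x_ix_j+x_jx_i=\theta$. So $e_{12}=x_i$ and $e_{21}=x_j/\theta$ generate a system of matrix units in $M_2(A[1/\theta])$. Every $\lambda\in\Lambda$ equals $\sum_{a,b}\tr(\lambda e_{ba})e_{ab}$, and these coefficients lie in $C[1/\theta]$. Thus $\Lambda[1/\theta]\simeq M_2(C[1/\theta])$, compatibly with trace and determinant.

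Consequently $\Lambda\otimes_CK\simeq M_2(K)$. A simple submodule $W_0\subset W$ has dimension $2$, and each $\lambda\in\Lambda$ acts on it with trace $\gamma(\tr\lambda)$ and determinant $\gamma(\det\lambda)$. In particular $r\geq 2$.

\smallskip
\emph{Step 3, the Grassmannian.} Let $Y\subset\operatorname{Spec}O\times Gr(2,r)$ be the reduced closure of the $K$--point defined by $W_0$. It is an integral scheme, projective and birational over $\operatorname{Spec}O$.

Let $\mathcal U\subset\mathcal O_Y^r$ be the tautological subbundle. It is stable under $x_1,\dots,x_\ell$, and these act on it with the traces and determinants required in Lemma \ref{rank2}. Both assertions hold at the generic point of $Y$, and hence everywhere. So, for every affine open $V\subset Y$ and every line bundle $\mathcal L$ on $Y$,
\begin{equation}\label{aff}
H^i_\m(\Gamma(V,\mathcal L))=0\qquad\text{for }i\geq\ell .
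\end{equation}

By Serre's theorem, a high power $\mathcal L$ of the Pl\"ucker bundle has $H^h(Y,\mathcal L)=0$ for all $h>0$. The $O$--module $M=H^0(Y,\mathcal L)$ is finite and torsion free of rank one.

The Grassmannian is projective of dimension $\delta=2r-4$, so it is covered by $\delta+1$ affine open sets. Their inverse images in $Y$ are affine, and so are their intersections. The \v Cech complex of $\mathcal L$ for this covering is an exact sequence
$$0\to M\to \check C^0\to\dots\to\check C^{\delta}\to0 .$$
Each $\check C^h$ satisfies \eqref{aff}. Hence $H^i_\m(M)=0$ for $i\geq\ell+\delta$.

The hypothesis $\ell\geq 2r-1$ says precisely that $d=2\ell-3\geq\ell+2r-4$. So $H^d_\m(M)=0$, as Step 1 required.
\end{proof}

\subsection{An element killed by every representation}
Fix a homogeneous system of parameters $f_1,\dots,f_d$ of $C$.

\begin{theorem}\label{key}
Let $N\geq2$ and $\ell=2N-1$. For $q$ large put $J=(f_1^q,\dots,f_d^q)$. The finite $2$--CH algebra $R_N=\Lambda/J\Lambda$ contains an element $\lambda\neq0$ with the following property.

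If $U$ is a finite projective module of rank at most $N$ over a commutative ring $B'$, then every ring homomorphism $R_N\to\operatorname{End}_{B'}(U)$, unital or not, kills $\lambda$.
\end{theorem}
\begin{proof}
By \S\ref{facts}, $H^d_\m(\Lambda)\neq0$. Represent a nonzero class in \eqref{lim} by $\lambda_0\in\Lambda$ at level $q_0$. For $q\geq q_0$ put $\lambda=\lambda_0(f_1\cdots f_d)^{q-q_0}$. Then $\lambda\notin J\Lambda$.

By Proposition \ref{vanish}, our class maps to $0$ in $H^d_\m(M_r(T_r))$ for $r=1,\dots,N$. So for $q$ large
\begin{equation}\label{dies}
\jj_r(\lambda)\in\sum_i\jj_r(f_i^q)\,M_r(T_r),\qquad r=1,\dots,N .
\end{equation}

Let $\psi:R_N\to\operatorname{End}_{B'}(U)$ be a ring homomorphism. To prove that $\psi(\lambda)=0$ we may assume that $B'$ is local. Then $\psi(1)U$ is free of some rank $r\leq N$, and $\psi(R_N)$ kills $(1-\psi(1))U$. If $r=0$ there is nothing to prove.

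If $r>0$, we obtain a unital homomorphism $\Lambda\to M_r(B')$. It is induced from $\jj_r$ by a map $T_r\to B'$, and it kills the $f_i^q$. By \eqref{dies} it kills $\lambda$.
\end{proof}

\section{The classification}
From now on $k$ is any field of characteristic $p$. An example constructed over $\Fp$ gives one over $k$ by tensoring the algebra and its base with $k$. The original algebra remains a subring.

\subsection{Residual types}
Let $\underline m=(m_1,\dots,m_h)$ and $\underline a=(a_1,\dots,a_h)$ be lists of positive integers with $\sum m_ia_i=n$. As in \cite{P20}, put $F(\underline m;\underline a)=\oplus_iM_{m_i}(k)$, with norm $\prod_i\det(r_i)^{a_i}$.

\begin{definition}
A \emph{thickening} of $F(\underline m;\underline a)$ is a finite dimensional $n$--CH $k$--algebra $R$, whose base is local with residue field $k$, together with a surjection $R\to F(\underline m;\underline a)$ which has nilpotent kernel and is compatible with the norms.
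\end{definition}

\begin{theorem}\label{types}
All thickenings of $F(\underline m;\underline a)$ embed if and only if all $a_i$ equal $1$. If some $a_i\geq2$, then for every $N$ there is a thickening which is not a subring of $M_N(B')$ for any commutative ring $B'$.
\end{theorem}
\begin{proof}
The case in which all $a_i=1$ is known. A thickening is then a generalized matrix algebra \cite[Theorem 2.22]{Ch}. Such an algebra has an injective adapted representation \cite[Proposition 1.3.13]{BC}, and the determinant of this representation is the given norm \cite[\S2]{WE}.

Suppose that $a_1\geq2$. We may assume $N\geq2$ and $k=\Fp$. With $\Lambda,C,J$ as in Theorem \ref{key}, consider the block diagonal algebra
$$\Lambda^\sharp=M_{m_1}(\Lambda)\oplus M_{m_1}(C)\oplus\bigoplus_{i\geq2}M_{m_i}(C)\subset M_n(A).$$
The first block has size $2m_1$ and occurs once. The second is repeated $a_1-2$ times, and is omitted if $a_1=2$. The block $M_{m_i}(C)$, $i\geq 2$, is repeated $a_i$ times.

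Apply Lemma \ref{build}, taking as generators the matrix units and the elements $e_{11}x_i$ of the first block. It shows that $R^\sharp=\Lambda^\sharp/J\Lambda^\sharp$ is a finite $n$--CH algebra, and $R^\sharp$ inherits the grading of $\Lambda^\sharp$.

Place $F(\underline m;\underline a)$ in the part of degree $0$, sending $M_{m_1}(k)$ diagonally to the first two summands. Then $R=F(\underline m;\underline a)\oplus R^\sharp_+$ is a subalgebra over the same base, and it is a thickening of $F(\underline m;\underline a)$.

Let $r_0$ denote the constant term of $r\in R_N$. The map $r\mapsto(e_{11}r,\,e_{11}r_0,\,0)$ is an injective ring homomorphism $R_N\to R$. By Theorem \ref{key}, $R$ is not a subring of any $M_N(B')$.
\end{proof}

A finite dimensional algebra always has a faithful regular representation, so the thickening must depend on $N$. A product removes this dependence.

\begin{corollary}\label{never}
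For every $n\geq2$ there is an $n$--CH $k$--algebra which is not a subring of $M_N(B')$ for any $N$ and any commutative ring $B'$.
\end{corollary}
\begin{proof}
For each $N$ take the thickening of $F(1;n)$ given by Theorem \ref{types}. Their direct product is an $n$--CH algebra over the product of their bases, with the componentwise norm.
\end{proof}

\subsection{The number of generators}
Two more examples are needed.

\begin{example}\label{ex1}
\emph{One generator, $n>p$.} Put
$$B=k[b,s]/(b^2,s^2),\qquad S=B[t]/(t^n+bt^{n-1}+st^{n-p}),$$
and let $D$ be the usual norm of $S$ over $B$. Modulo $b$, Newton's formulas give $\tr(t^j)=0$ for all $j\geq1$. So $b\tr(th)=0$ for all $h\in S$, and this persists after any base change.

Write $r^\#$ for the adjugate of $r$, which is a polynomial in $r$. Since $b^2=0$,
$$D(r+bth)=D(r)+b\tr(r^\#th)=D(r).$$
Thus $D$ descends to $R=S/(bt)$. The map $B\to R$ is injective, being split by $t\mapsto0$. So $R$ is an $n$--CH algebra.

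If $X$ is the image of $t$ in a compatible representation, then $bX=0$. Hence $bs=\pm b\,\sigma_p(X)$ maps to $0$. But $bs\neq0$ in $R$, so $R$ does not embed.
\end{example}

\begin{example}\label{ex2}
\emph{Two generators, $n\geq3$.} Take $\Lambda,C,J,\lambda$ from Theorem \ref{key} with $N=2$, so that $\ell=3$. Let $\varepsilon$ be the first basis vector of $A^{n-2}$, and put
$$X=\begin{pmatrix}x_1&0\\0&1_{n-2}\end{pmatrix},\qquad Y=\begin{pmatrix}x_2&v_3\varepsilon^t\\ \varepsilon v_3^*&0\end{pmatrix}.$$
Let $\Lambda'\subset M_n(A)$ be the $C$--algebra generated by $X$ and $Y$. It contains the idempotent $e=1-X^2=\operatorname{diag}(1_2,0)$. So it is also generated by $e$ and the four blocks $x_1$, $x_2$, $v_3\varepsilon^t$, $\varepsilon v_3^*$.

The product of the last two blocks is $x_3$, so $e\Lambda'e=\Lambda$. A word in the five generators, other than $1$ or $e$, is a column times a row. Its trace is $0$ or the trace of a word in $x_1,x_2,x_3$. By Lemma \ref{build}, $R=\Lambda'/J\Lambda'$ is a finite $n$--CH algebra. Moreover $eRe=\Lambda/J\Lambda=R_2$.

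In a compatible representation $\rho$, the idempotent $\rho(e)$ has characteristic polynomial $(t-1)^2t^{n-2}$. Its image is therefore projective of rank $2$. By Theorem \ref{key}, $\rho(\lambda)=0$, so $R$ does not embed.
\end{example}

\begin{theorem}\label{range}
For $n,\ell\geq1$ the following are equivalent.
\begin{enumerate}
\item Every $n$--CH $k$--algebra generated over its base by $\ell$ elements embeds.
\item Every finite dimensional $n$--CH $k$--algebra which is generated over $k$ by $\ell$ elements and the $\sigma_i$ of words in them embeds.
\item $n=1$; or $\ell=1$ and $n\leq p$; or $\ell=n=2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume 3). If $n=1$, then $R=B$. The other two cases of 1) are Propositions \ref{one} and \ref{two}. Clearly 1) implies 2).

If 3) fails, there are three possibilities. For $\ell=1$ and $n>p$, use Example \ref{ex1}. For $\ell\geq2$ and $n\geq3$, use Example \ref{ex2}. For $\ell\geq3$ and $n=2$, use the algebra $R_2$ of Theorem \ref{key}. In each case the algebra is finite dimensional, and its base is generated by the $\sigma_i$ of words in the generators. So 2) fails.
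\end{proof}

\subsection{Two questions}
The results above decide injectivity of $\jj_R$ in terms of $(p,n,\ell)$. In particular the strong embedding theorem fails outside the cases of Theorem \ref{range} 3). Two finer points are not settled here.

\smallskip
\noindent{\bf Question 1.} In those cases, is $\jj_R$ also surjective onto the invariants?

\smallskip
\noindent{\bf Question 2.} What is the first degree in which $\jj_R$ can fail to be bijective for a graded algebra? For $n=2$ and $p$ odd, Theorem \ref{low} and Proposition \ref{explicit} place it between $p-2$ and $3p$.

\end{document}
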